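\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\Zb}{\overline{\mathcal Z}}
\newcommand{\rH}{\mathrm H}
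\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A one-point rigidity criterion for Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a family of polarized Calabi--Yau manifolds over a curve is rigid if it has a limit with canonical singularities, one of which is a simple (ADE) point. Nothing more is assumed about the other singularities or the total space. The point may also be any semi-weighted-homogeneous hypersurface singularity without marginal deformations. If the total space is smooth there, it may be any isolated singularity whose mixed spectrum omits one specified pair. We also weaken the concentration hypothesis of Sun, Yu and Zuo to the absence of a single pair. The main argument compares the positivity of the Hodge bundle with the negativity of a period line on the projectivized deformation space of the singularity. Nonrigid examples show that the criterion is sharp for a large class of singularities.
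\end{abstract}

\subjclass[2020]{14D07, 14J32, 32S35}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Families of Calabi--Yau manifolds over a fixed curve can deform, unlike non-isotrivial families of curves of genus at least two. Sun, Yu and Zuo \cite{SYZ} showed that a sufficiently mild singular fiber prevents this. Their criterion needs a smooth total space and constrains all singular points of the fiber together. We ask here when a single singular point is enough.

\subsection*{A rigidity criterion}
Let $f\colon(\calX,\calL)\to S$ be a smooth family of polarized Calabi--Yau $n$-folds over a smooth quasiprojective curve. A \textbf{deformation} of $f$ is a smooth polarized family over $S\times B$, with $(B,b_0)$ a pointed quasiprojective variety, that restricts to $f$ over $S\times\{b_0\}$. We call $f$ \textbf{rigid} if all its deformations are isotrivial along $B$. Fix a point $0\in\overline S\setminus S$ of the smooth completion.

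\begin{assumption}\label{ass}
The family extends to a flat projective morphism $\Xb\to S\cup\{0\}$ such that
\begin{enumerate}
\item a positive power of $\calL$ extends to a relatively ample line bundle;
\item the fiber $X_0$ is a Gorenstein variety with canonical singularities and $\omega_{X_0}\cong\calO_{X_0}$.
\end{enumerate}
\end{assumption}

We call $X_0$ a \emph{canonical limit}. The total space may be singular, and $X_0$ may have non-isolated singularities. A family is rigid if some finite base change of it is, so the assumption need only hold after base change. Canonical limits are the ones that arise at finite Weil--Petersson distance \cite{Wan97,Tos15}.

Let $p$ be an isolated hypersurface singularity. Its mixed spectrum $\sigma(X_0,p)$ contains exactly one pair $(\beta,w)$ with $\beta$ maximal. We call $(\beta-1,w)$ the \textbf{marginal pair} of $p$. For a semi-weighted-homogeneous singularity with principal part of degree $d$, the marginal pair occurs in $\sigma(X_0,p)$ exactly when the Jacobian algebra of the principal part is nonzero in degree $d$. We then say that the singularity \emph{has marginal deformations}. See Section~\ref{sec2}.

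\begin{thm}\label{main}
Under Assumption~\ref{ass}, let $p\in X_0$ be an isolated hypersurface singularity whose marginal pair does not occur in $\sigma(X_0,p)$. Suppose that
\begin{enumerate}
\item[(a)] $(X_0,p)$ is semi-weighted-homogeneous, or
\item[(b)] $\Xb$ is smooth at $p$.
\end{enumerate}
Then $f$ is rigid.
\end{thm}

Case (a), in which the smoothing is arbitrary, is the main one. The Jacobian algebra of a simple singularity lives in degrees less than $d$, which gives the following.

\begin{cor}\label{ade}
If a canonical limit of $f$ has one singular point of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$, then $f$ is rigid.
\end{cor}

Case (a) also covers the fourteen exceptional unimodal singularities, and sums of powers with pairwise coprime exponents, with any number of squares added, whenever they lie on a canonical limit.

In the setting of \cite{SYZ} the fiber need not be canonical and the polarization need not extend. There we prove the following.

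\begin{thm}\label{summed}
Suppose that over a disk around $0$ the family extends to a flat projective morphism with smooth total space and trivial relative canonical bundle, and that $X_0$ has only isolated singularities $p_1,\dots,p_k$. If for one index $i$ the marginal pair of $p_i$ does not occur in $\sum_j\sigma(X_0,p_j)$, then $f$ is rigid.
\end{thm}

This contains \cite[Theorem~1.2]{SYZ}. That theorem assumes the summed spectrum to be \emph{concentrated}, meaning that no two of its pairs have the same weight and spectral numbers differing by a nonzero integer.

The next result is a converse to Theorem~\ref{main}.

\begin{thm}\label{sharp}
Let $G(y_1,\dots,y_m)$ be weighted homogeneous of degree $d$ with an isolated singularity. Suppose that the weights are pairwise coprime, divide $d$, and have sum $d-N$ with $N\ge2$. If $G$ has marginal deformations, then in every dimension $n\ge\max\{m+1,m+N-2\}$ there is a non-isotrivial nonrigid family that has a canonical limit with smooth total space and the single singular point
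\[
G(y)+u_1^2+\dots+u_{n+1-m}^2=0.
\]
\end{thm}

For instance, the singularities $y^a+z^c+\sum u_i^2$ force rigidity in all dimensions if and only if they have no marginal deformations. Theorem~\ref{sharp} also applies to the parabolic singularities $\widetilde E_7$ and $\widetilde E_8$ for all $n\ge3$, and every non-simple singularity of corank two deforms to one of these \cite{AGV}. So for $n\geq3$ and corank at most two, the simple singularities are the largest class closed under deformation for which Corollary~\ref{ade} holds.

\subsection*{Previous works}
Liu, Todorov, Yau and Zuo \cite{LTYZ} deduced rigidity from a nonzero Yukawa coupling. Zhang \cite{Zha04} treated maximal unipotent monodromy and Lefschetz pencils of odd dimension. Viehweg and Zuo \cite{VZ05} studied nonrigid families through Deligne's tensor-product decomposition \cite{Del87}, and our examples are variants of their constructions with separated variables.

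The closest work is \cite{SYZ}, where this decomposition is combined with vanishing cycles. Lemma~\ref{hodge} below refines that argument. As \cite[Remark~4.3]{SYZ} explains, the argument there needs the sum over all singular points. It also needs a smooth total space.

\subsection*{A remaining question}
We do not know whether the alternatives in Theorem~\ref{main} can be removed.

\begin{ques}
Does Theorem~\ref{main} hold when $\Xb$ is singular at $p$ and $(X_0,p)$ is not semi-weighted-homogeneous?
\end{ques}

We also do not know whether every singularity with marginal deformations appears in a nonrigid family. The case of $\widetilde E_6$ is not covered by Theorem~\ref{sharp}.

\subsection*{Methods}
Suppose that $f$ deforms over a curve $B$. The minimal model program extends the deformation across $\{0\}\times B$, and the point $p$ persists with constant Milnor number. This replaces the summation over singular points and leads to case (b).

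In case (a) the spectrum no longer controls the vanishing cohomology of the smoothing. Instead we rescale the family at $p$ and obtain a map from a cover of $B$ to the weighted projective space of lower-degree deformations of the principal part. The volume form has positive weight, and we prove that its cohomology class vanishes nowhere on that space. The line it spans therefore has degree at most zero. The tensor-product decomposition identifies this line with a Hodge bundle of positive degree, which is a contradiction.

\subsection*{Organization of the paper}
Section~\ref{sec2} collects facts on singularities and states the nonvanishing result, which is proved in Section~\ref{sec3}. Section~\ref{sec4} extends deformations across the boundary. Theorems~\ref{main} and~\ref{summed} are proved in Section~\ref{sec5}, and Theorem~\ref{sharp} in Section~\ref{sec6}.

\subsection*{Notations and conventions}
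Varieties are complex, and Calabi--Yau means smooth and projective with trivial canonical bundle. Cohomology has complex coefficients. We write $t$ for a coordinate at $0\in\overline S$, $M_p$ for the Milnor fiber at $p$, and VHS for polarized complex variation of Hodge structure.

\section{Vanishing cycles and singularities}\label{sec2}
\subsection{The mixed spectrum}
Let $\phi\colon(\CC^{n+1},0)\to(\CC,0)$ have an isolated critical point with Milnor number $\mu$. As in \cite[Definition~2.1]{SYZ}, the Hodge--Deligne component of $\rH^n(M_0)$ of type $(r,s)$ and monodromy eigenvalue $e^{2\pi i\vartheta}$, $0\le\vartheta<1$, contributes the pair $(r+\vartheta,r+s)$ to the mixed spectrum, with multiplicity its dimension. The spectral numbers $r+\vartheta$ are symmetric about $(n+1)/2$. The smallest is the minimal exponent $\alpha$. The singularity is rational, equivalently canonical, if and only if $\alpha>1$ \cite{Sai93}.

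\begin{defn}
The largest spectral number $\beta=n+1-\alpha$ has multiplicity one \cite[4.11]{DS}. If $w$ is its weight, the \emph{marginal pair} is $(\beta-1,w)$.
\end{defn}

We use three known facts.
\begin{enumerate}
\item[(S1)] For $u$ holomorphic, the class of $u\,dx/d\phi$ on $\{\phi=s\}$ has a convergent expansion in terms $s^\gamma(\log s)^j$ with $\gamma\ge\alpha-1$. If $u$ is a unit, the coefficient of $s^{\alpha-1}$ has a nonzero component in the line representing $(\beta,w)$. See \cite{SS85} and \cite[4.11]{DS}.
\item[(S2)] In a deformation of $\phi$, all nearby critical points have minimal exponent at least $\alpha$ \cite{Ste85}. The mixed spectrum is constant in $\mu$-constant deformations \cite{Var82b}.
\item[(S3)] If, in a deformation of $\phi$, the critical points on one fiber have total Milnor number $\mu$, then there is only one of them \cite{Le73}.
\end{enumerate}

\subsection{Deformations of a cone}
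Let $P_0(y_0,\dots,y_n)$ be weighted homogeneous of degree $d$ for positive integer weights $a_i$, with an isolated singularity. A germ is \emph{semi-weighted-homogeneous} with principal part $P_0$ if in some coordinates its equation is $P_0$ plus terms of higher degree. Choose monomials $m_1=1,m_2,\dots,m_\mu$, of degrees $d_j$, that form a basis of the Jacobian algebra of $P_0$.

For such a germ $\alpha=\sum a_i/d$, and the spectral numbers are $\alpha+d_j/d$. They have weight $n+1$ if they are integers and weight $n$ otherwise \cite{Ste77}. By symmetry, the marginal pair occurs if and only if some $d_j$ equals $d$.

For $\lambda\in\Lambda=\CC^\mu$ put
\[
P_\lambda=P_0+\sum_j\lambda_jm_j,\qquad Y_\lambda=\{P_\lambda=0\},\qquad \omega_\lambda=\Res\frac{dy}{P_\lambda}.
\]
Let $\Lambda_-\subset\Lambda$ be the coordinate subspace given by the indices with $d_j<d$. We need one more fact.
\begin{enumerate}
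\item[(S4)] For $\lambda$ near $0$, the hypersurface $Y_\lambda$ has a singular point of Milnor number $\mu$ near the origin if and only if $\lambda_j=0$ whenever $d_j<d$ \cite{Var82a}.
\end{enumerate}

The group $\CC^*$ acts by $\rho\cdot\lambda=(\rho^{d-d_j}\lambda_j)_j$. The substitution $y_i\mapsto\rho^{a_i}y_i$ identifies $Y_\lambda$ with $Y_{\rho\cdot\lambda}$, and under it
\begin{equation}\label{scale}
\omega_{\rho\cdot\lambda}=\rho^{e}\omega_\lambda,\qquad e=\sum a_i-d=d(\alpha-1).
\end{equation}
By a \emph{ball} we mean a set $\BB=\{\sum|y_i|^{2D/a_i}\le R\}$ with $D=\prod a_i$. For $\lambda$ in a bounded subset of $\Lambda_-$ and $R$ large, $Y_\lambda$ is smooth outside $\BB$, is transversal to $\partial\BB$, and retracts onto $Y_\lambda\cap\BB$.

Assume $\alpha>1$. By scaling and (S2), every $Y_\lambda$ with $\lambda\in\Lambda_-$ has isolated rational singularities. So $\omega_\lambda$ is holomorphic on a resolution $\widetilde Y_\lambda$, with exceptional divisor $E$, and defines a class
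\[
[\omega_\lambda]\in\rH^n(\widetilde Y_\lambda,E)=\rH^n(Y_\lambda).
\]

\begin{prop}\label{nonzero}
If $\alpha>1$, then $[\omega_\lambda]\ne0$ for every $\lambda\in\Lambda_-\setminus\{0\}$.
\end{prop}

For simple surface singularities this follows from the classical description of the period map \cite{Loo75}. In general $Y_\lambda$ may have singularities that are not weighted homogeneous. Our proof uses the negativity of kernels of Higgs fields, which goes back to Griffiths; see \cite{Zuo00}.

\section{Period integrals on a deformed cone}\label{sec3}
\subsection{Continuity of periods}
The following lemma is of a standard kind. We include a proof because the general fiber may be singular.

\begin{lem}\label{cont}
Let $\Phi(y,\tau)$ and $u(y,\tau)$ be holomorphic near $\BB\times\{0\}$. Put $Y_\tau=\{\Phi(\cdot,\tau)=0\}\cap\BB$ and $\omega_\tau=u\Res(dy/\Phi)$. Suppose that $Y_0$ is smooth along $\partial\BB$ and transversal to it, and has only isolated rational singularities. Then:
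\begin{enumerate}
\item the specialization map $\rH_n(Y_\tau)\to\rH_n(Y_0)$ is surjective;
\item if $\gamma_\tau\in\rH_n(Y_\tau)$ is flat for small real $\tau>0$ and specializes to $\gamma_0$, then $\int_{\gamma_\tau}\omega_\tau\to\int_{\gamma_0}\omega_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Specialization from a smooth nearby hypersurface is surjective, because Milnor fibers are $(n-1)$-connected. It factors through $\rH_n(Y_\tau)$, which proves (1).

Let $\calY$ be the total space. Take a log resolution $\widetilde\calY$ of $(\calY,Y_0)$ that is an isomorphism away from the singular points of the fibers, and in which the preimage of these points is a divisor $E$. By inversion of adjunction \cite[Theorem~5.50]{KM98} the pair $(\calY,Y_0)$ is plt. Its discrepancies are integers, so $\omega\wedge d\tau/\tau$ has no pole along $E$.

Near a point over $\tau=0$ choose coordinates adapted to $E+\widetilde Y_0$ with $\tau=\prod z_i^{k_i}$ and $k_0>0$. If the point lies on the strict transform $\widetilde Y_0$, take $\widetilde Y_0=\{z_0=0\}$. Then
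\[
\omega\wedge\frac{d\tau}\tau=v\,dz_1\wedge\dots\wedge dz_n\wedge\frac{dz_0}{z_0},
\]
where $v$ is holomorphic, and divisible by $z_0$ if $\{z_0=0\}\subset E$. The holomorphic form $k_0^{-1}v\,dz_1\wedge\dots\wedge dz_n$ restricts to $\omega$ on the fibers and to zero on each component of $E$. A partition of unity gives a smooth $n$-form $\widetilde\omega$ on $\widetilde\calY$, for small $\tau$, with the same two properties.

The classes $\gamma_{\tau'}$ for $0\le\tau'\le\tau$ are swept out by a compact subanalytic chain. Its strict transform $\Gamma_\tau$ is a chain relative to $E$, of finite volume. By Stokes' theorem, $\int_{\gamma_\tau}\omega_\tau-\int_{\gamma_0}\omega_0=\int_{\Gamma_\tau}d\widetilde\omega$, and this tends to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{nonzero}}
Let $\lambda\in\Lambda_-$ satisfy $[\omega_\lambda]=0$. We show that $\lambda=0$. Put $P=P_\lambda$ and $Y(s)=\{P=s\}$, and let $\Sigma\subset\CC$ consist of $0$ and the critical values of $P$. For $s\notin\Sigma$ let $\omega_j(s)\in\rH^n(Y(s))$ be the class of $m_j\,dy/dP$, and write $\omega=\omega_1$. Derivatives are taken with the Gauss--Manin connection. Put
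\[
k=\lfloor\alpha\rfloor\ge1,\qquad \nu=k+1-\alpha\in(0,1].
\]

\emph{Step 1: growth of $\omega$.}
Let $c\in\Sigma$, with local monodromy $T_c$. Each period $\int_\gamma\omega$ has a convergent expansion in terms $(s-c)^\delta\log^j(s-c)$, and has a finite limit by Lemma~\ref{cont}. The cycle $(T_c-1)\gamma$ is a sum of local vanishing cycles, so by (S1) and (S2) its period has only terms with $\delta\ge\alpha-1$. The terms of $\int_\gamma\omega$ with $\delta<\alpha-1$ are therefore single-valued, and
\begin{equation}\label{finite}
\int_\gamma\omega=(\text{a polynomial in }s)+(\text{terms with }\delta\ge\alpha-1).
\end{equation}
For $c=0$ the polynomial vanishes at $0$, by Lemma~\ref{cont} and our hypothesis.

At infinity, scaling gives convergent expansions in $s^{-1/d}$,
\begin{equation}\label{infinity}
\omega_j(s)=s^{\alpha-1+d_j/d}\bigl(\xi_j+O(s^{-1/d})\bigr).
\end{equation}
The flat classes $\xi_j$ correspond to the forms $m_j\,dy/dP_0$ on $\{P_0=1\}$, and these are a basis of its cohomology \cite{Ste77}.

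\emph{Step 2: an auxiliary section.}
For $s\notin\Sigma$ the closure $\overline{Y(s)}$ in $\PP(1,a_0,\dots,a_n)$ is quasi-smooth, and its part at infinity does not depend on $s$. Its primitive cohomology is a VHS $\WW\subset\rH^n(Y(s))$, and the quotient by $\WW$ is a constant local system.

We use the Griffiths--Steenbrink residue theory \cite{Ste77}. It identifies $\Gr_F^{n-j}\WW$ with the part of degree $(j+1)d-\sum a_i-1$ of the Jacobian ring of $\overline{Y(s)}$. This degree is negative for $j<k$ and nonnegative for $j=k$. Hence
\[
F^{n-k+1}\WW=0,\qquad \Psi:=\partial_s^k\omega=k!\,\Res\frac{dy}{(P-s)^{k+1}}\in F^{n-k}\WW .
\]
Define
\[
\chi=\partial_s^{k-1}(\omega/s),\qquad\text{so that}\qquad (s\partial_s+k)\chi=\Psi .
\]
The image of $\omega$ in the constant quotient is a polynomial of degree less than $k$ that vanishes at $0$. So $\chi$ is a section of $\WW$.

Flat sections have Hodge norm of at most logarithmic growth \cite{Sch73}. Thus \eqref{finite} and \eqref{infinity} give, up to logarithmic factors,
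\begin{equation}\label{growth}
\|\chi\|=O(1)\ \text{ at }c\in\Sigma\setminus\{0\},\qquad \|\chi\|=O(|s|^{-\nu})\ \text{ at $0$ and at $\infty$}.
\end{equation}
If $\alpha$ is an integer, then $\alpha=k\ge2$ and $\partial_s^{k-1}$ kills the leading term $s^{k-2}\xi_1$ of $\omega/s$. The bound at infinity then improves to $O(|s|^{-\nu-1/d})$.

\emph{Step 3: the Higgs field.}
The isotypic components of the local system $\WW$ are sub-VHS \cite{Del87}. Let $\mathbb U$ be one in which $\chi$ has a nonzero component $\chi'$, and let $q\le n-k$ be maximal with $\chi'\in F^q$. Since $(s\partial_s+k)\chi'\in F^{n-k}\subset F^q$, the image $\overline\chi$ of $\chi'$ in $\Gr_F^q$ is killed by the Higgs field $\theta$.

Put $v=s^\nu\overline\chi$. This section is multivalued, but its norm is single-valued. Write $\nabla=D+\theta+\theta^*$ according to the Hodge decomposition. As $v$ is holomorphic and $\theta v=0$, the curvature formula reads
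\begin{equation}\label{curv}
\partial_s\partial_{\bar s}\|v\|^2=\|D^{1,0}v\|^2+\|\theta^*v\|^2,
\end{equation}
and $\log\|v\|$ is subharmonic. By \eqref{growth}, $\|v\|$ grows at most logarithmically at each puncture. So $\log\|v\|$ extends to a subharmonic function on $\PP^1$, and $\|v\|$ is a nonzero constant.

If $\alpha\in\ZZ$, this contradicts the improved bound at infinity, so $\chi=0$ and $\Psi=0$. If $\alpha\notin\ZZ$, then \eqref{curv} shows that $v$ is flat. It spans a rank one local system on which $T_c=1$ for all $c\ne0$. Since $\mathbb U$ is isotypic, these $T_c$ act trivially on $\mathbb U$. Thus $\chi$, and hence $\Psi$, takes values in the part of $\WW$ fixed by all $T_c$ with $c\neq0$.

\emph{Step 4: conclusion for $\alpha\notin\ZZ$.}
Suppose that $P$ has a critical point $y$ with value $c\ne0$. The total space of the family $\overline{Y(s)}$ has only quotient singularities, so the local invariant cycle theorem applies. It shows that $T_c$-invariant classes come from $\overline{Y(c)}$, and therefore restrict to zero on $M_y$.

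The periods of $\omega$ on $M_y$ are then polynomials of degree at most $k-1$. By (S1) and (S2) they vanish at $c$ to order at least $\alpha-1>k-1$. So they are zero, which contradicts the last assertion of (S1). Hence all critical points of $P$ lie on $Y_\lambda$. After scaling, (S3) and (S4) give $\lambda=0$.

\emph{Step 5: conclusion for $\alpha\in\ZZ$.}
Here the periods of $\omega$ are polynomials of degree at most $\alpha-1$. Let $\varepsilon$ be the contraction of $dy$ with the Euler field $d^{-1}\sum a_iy_i\partial_{y_i}$. The exterior derivative of $\varepsilon$ is $\alpha\,dy$, and its class on $Y(s)$ is $s\omega-\kappa$, where $\kappa=\sum_j(1-d_j/d)\lambda_j\omega_j$. Therefore
\[
\partial_s\kappa=(s\partial_s+1-\alpha)\omega .
\]
So the periods of $\kappa$ are also polynomials of degree at most $\alpha-1$. By \eqref{infinity} and the independence of the $\xi_j$, we get $\lambda_j=0$ whenever $d_j>0$. Thus $P=P_0+\lambda_1$. If $\lambda_1\ne0$, then $[\omega_\lambda]$ is a nonzero multiple of $\xi_1$. Hence $\lambda=0$. \qed

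\section{Tensor-product decomposition and extension across the boundary}\label{sec4}
In this section and the next, $g\colon(\calZ,\calL_Z)\to S\times B$ is a deformation of $f$ that is not isotrivial along $B$. By pulling back, we may take $B$ to be a smooth connected curve.

\subsection{The decomposition}
We use Deligne's theorem \cite{Del87} in the form given in \cite[Proposition~3.3]{VZ05} and \cite[Proposition~4.1]{SYZ}. The irreducible summand of $R^ng_*\CC$ containing the line $F^n$ is isometric to $\VV_1\boxtimes\VV_2$, for irreducible VHS $\VV_1$ on $S$ and $\VV_2$ on $B$. Their top Hodge bundles $\calF_1,\calF_2$ have rank one, and $F^n=\calF_1\boxtimes\calF_2$.

\begin{lem}\label{second}
Let $B'\to B$ be a nonconstant morphism of smooth connected curves.
\begin{enumerate}
\item In a flat trivialization over any disk, the lines $\calF_{2,b}$ span the fiber of $\VV_2$. The pullback of $\VV_2$ to $B'$ is irreducible.
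\item The Hodge component of $\VV_2$ next to the top one is nonzero. If $\VV_2$ has unipotent local monodromies on $B'$, the canonical extension of $\calF_2$ to $\overline{B'}$ has positive degree.
\end{enumerate}
\end{lem}

\begin{proof}
By analytic continuation the span is monodromy invariant, so it is the whole fiber. On $B'$ the variation is a sum of irreducible ones. The line $\calF_2$ lies in one of them, which must then be everything.

By infinitesimal Torelli, the Higgs field is not identically zero on $\calF_2$. So the curvature of $\calF_2$ is nonnegative and not identically zero. By Schmid's norm estimates \cite{Sch73}, its integral is the degree of the canonical extension.
\end{proof}

\subsection{The extension}
The next proposition is a two-parameter form of the usual argument for the existence and uniqueness of canonical limits; compare \cite{Tos15}.

\begin{prop}\label{extend}
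Under Assumption~\ref{ass}, there is a Zariski open neighborhood $U\subset(S\cup\{0\})\times B$ of $o=(0,b_0)$ over which $g$ extends to a flat projective morphism $\Zb\to U$ that restricts to $\Xb$ over $b_0$. The sheaf $\omega_{\Zb/U}$ has a generator $\Omega$, and near each point of $U\cap\{t=0\}$,
\begin{equation}\label{product}
[\Omega(t,b)]=h(t,b)\,\eta_1(t)\otimes\eta_2(b).
\end{equation}
Here $\eta_1$ is a fixed generator of $\calF_1$ on a punctured disk, $\eta_2$ is a local generator of $\calF_2$, and $h$ is a holomorphic unit across $t=0$.
\end{prop}

\begin{proof}
We shrink $U$ freely. Let $t$ and $z$ be algebraic local coordinates at $0$ and $b_0$. By inversion of adjunction, $(\Xb,X_0)$ is plt.

\emph{Step 1: the volume form.}
Choose an algebraic generator $\Omega$ of $g_*\omega_g$ on $U\setminus\{t=0\}$. After multiplying by a power of $t$, its restriction over $b_0$ generates the relative canonical sheaf of $\Xb$ near $X_0$. Define $\eta_1$ by $[\Omega(t,b_0)]=\eta_1(t)\otimes\eta_2(b_0)$. Then \eqref{product} holds for $t\ne0$ with $h$ holomorphic and nowhere zero.

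For fixed $b$, the Hodge norm of the algebraic section $\Omega(t,b)$ lies between two powers of $|t|$. So $h(\cdot,b)$ is meromorphic at $0$. Its winding number is locally constant in $b$, and is zero at $b_0$. Hence $h$ extends as a unit. In particular, the fiber integrals of $|\Omega|^2$ at $(t,b)$ and at $(t,b_0)$ are uniformly comparable near $o$.

Let $W\to U$ be a projective morphism from a smooth variety that agrees with $g$ over $t\ne0$. We may assume that each component of $\{t=0\}\subset W$ either dominates $\{0\}\times B$ or maps to $o$. Put $\Theta=\Omega\wedge dt\wedge dz$.

On $\Xb$, the form $|t|^{-2c}|\Omega\wedge dt|^2$ is integrable near $X_0$ exactly when $c<1$. By Fubini's theorem, $|tz|^{-2c}|\Theta|^2$ is integrable over a neighborhood of $o$ for all $c<1$. Thus every prime divisor $E$ over $W$ whose image in $U$ contains $o$ satisfies
\begin{equation}\label{disc}
1+\ord_E\Theta\ \ge\ \ord_Et+\ord_Ez .
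\end{equation}
Likewise, $\Theta/t$ is not square integrable over a neighborhood of any point $(0,b)$ near $o$.

\emph{Step 2: a minimal model.}
Let $\epsilon$ be the minimum of $\ord_E\Theta/\ord_Et$ over the components $E$ of $\{t=0\}\subset W$ that dominate $\{0\}\times B$. By Step~1, $0\le\epsilon<1$. Consider the divisor
\[
D=\dv\Theta-\epsilon\dv t\ \sim_\QQ\ K_W .
\]
It is supported over $t=0$. By \eqref{disc}, its coefficient along a divisor $E$ mapping to $o$ is at least $(1-\epsilon)\ord_Et>0$. So $D$ is effective, and it omits some divisor dominating each prime divisor of $U$; that is, $D$ is very exceptional over $U$.

For such a divisor, \cite[Theorem~1.8]{Bir12} says that a $K_W$-minimal model program over $U$ terminates and contracts $D$. It changes nothing over $t\neq0$. The result is $\QQ$-factorial and terminal, with $K\sim_\QQ0$. Let $\Zb$ be its ample model for an extension of $\calL_Z$, which exists by \cite{BCHM}.

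Then $\Zb$ agrees with $\calZ$ over $t\ne0$, has canonical singularities, and satisfies $\dv\Theta=\epsilon\dv t$. No divisor of $\Zb$ maps to a point of $U$, so all fibers have dimension $n$. Since $\Zb$ is Cohen--Macaulay, it is flat over $U$.

\emph{Step 3: the restriction over $b_0$.}
The Cartier divisor $\calY=\{z=0\}\subset\Zb$ has no component in $\{t=0\}$, so it is integral. A divisor $E$ over $t=0$ whose center meets $\calY$ has log discrepancy
\[
1+\ord_E\Theta-\epsilon\ord_Et-\ord_Ez\ \ge\ (1-\epsilon)\ord_Et>0
\]
with respect to $(\Zb,\calY)$. So this pair is plt near $\calY$, and $\calY$ is normal \cite[Proposition~5.51]{KM98}. By adjunction, $\dv(\Omega\wedge dt)=\epsilon\dv t$ on $\calY$.

Let $E$ be a component of the central fiber of $\calY$, viewed as a divisor over $\Xb$. Its discrepancy with respect to $(\Xb,X_0)$ is the negative integer $(\epsilon-1)\ord_Et$. This pair is plt, so $E=X_0$. Hence $\epsilon=0$, and $\calY\dashrightarrow\Xb$ is an isomorphism in codimension one. Both sides carry relatively ample $\QQ$-line bundles that agree off the central fiber, and that fiber is irreducible and principal. So the map is an isomorphism. Finally, $\epsilon=0$ says that $\Omega$ generates $\omega_{\Zb/U}$.
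\end{proof}

\begin{lem}\label{mu}
Let $p\in X_0$ be an isolated hypersurface singularity. For $b$ near $b_0$, the fiber $Z_{0,b}$ has exactly one singular point $p_b$ near $p$, and its Milnor number equals that of $p$.
\end{lem}

\begin{proof}
Near $p$ write $\Zb=\{\Phi(x,t,b)=0\}$ with $x\in\CC^{n+1}$. For fixed $b$, the equations $\Phi=\partial_{x_0}\Phi=\dots=\partial_{x_n}\Phi=0$ define a finite complete intersection in $(x,t)$-space. Its length is independent of $b$. It is supported on $t=0$, because $g$ is smooth. By the L\^e--Greuel formula \cite{Gre75}, this length is
\[
\sum_q\mu(Z_{0,b},q)+\sum_q\mu(\Zb_b,q),
\]
where $\Zb_b$ is the total space over $b$ and $q$ runs over the singular points of $Z_{0,b}$ near $p$. Each sum is at most its value at $b_0$, so both are constant. Now apply (S3).
\end{proof}

\section{Proofs of the rigidity criteria}\label{sec5}
In each proof we derive a contradiction from the existence of $g$.

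\subsection{Smooth total space}
Let $A$ be the limiting mixed Hodge structure of $\VV_1$ at $0$. Fix $b\in B$ and put $K=\VV_{2,b}$.

\begin{lem}\label{hodge}
Take a projective model of $g|_{S\times\{b\}}$ over a disk around $0$, with trivial relative canonical bundle. Let $p_1,\dots,p_k$ be isolated singular points of the central fiber at which the total space is smooth. Suppose that the kernel of the restriction map
\[
\operatorname{res}\colon A\otimes K\to\bigoplus_j\rH^n(M_{p_j})
\]
has the form $A'\otimes K$. Then the marginal pair of each $p_i$ occurs in the sum of the mixed spectra of $p_1,\dots,p_k$.
\end{lem}

\begin{proof}
The map $\operatorname{res}$ is a morphism of mixed Hodge structures that commutes with monodromy. Write $\operatorname{res}_i$ for its components, and let $\eta$ span $\calF_{2,b}$. The class of a relative volume form lies in $\VV_{1,t}\otimes\eta$ for all $t$. So every coefficient in its expansion on $M_{p_i}$ lies in $\operatorname{res}_i(A\otimes\eta)$.

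By (S1), there is then a vector $a\in A$, of pure Hodge--Deligne type and lying in a generalized eigenspace of the monodromy, such that $\operatorname{res}_i(a\otimes\eta)$ spans the line representing $(\beta,w)$. In particular $a\notin A'$. Choose $\eta'\neq0$ in the next Hodge component of $K$, by Lemma~\ref{second}. Then $\operatorname{res}(a\otimes\eta')$ is nonzero and contributes the pair $(\beta-1,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{summed}]
Take $b=b_0$ and all the singular points. The kernel of the total restriction map consists of the monodromy invariants, by \cite[Corollary~5.7]{KL21}; see \cite[\S2]{SYZ}. The monodromy acts on $A\otimes K$ through the first factor, so Lemma~\ref{hodge} applies and contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Use the family $\Zb$ of Proposition~\ref{extend}. For $b$ near $b_0$, the total space $\Zb_b$ is smooth at $p_b$. By Lemma~\ref{mu} and (S2), $p_b$ has the same mixed spectrum as $p$.

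The points $p_b$ lie on an algebraic curve, a component of the critical locus of $\Zb\to U$. Nearby cycles are constructible. So over a dense open subset $B'$ of this curve, the maps $A\otimes\VV_{2,b}\to\rH^n(M_{p_b})$ form a morphism of local systems. As $\VV_2$ is irreducible on $B'$, its kernel has the form $A'\otimes\VV_2$. Lemma~\ref{hodge}, applied to the single point $p_b$ for general $b$ near $b_0$, contradicts the hypothesis.
\end{proof}

\subsection{Arbitrary total space}
\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $P_0$ be the principal part at $p$, and use the notation of Section~\ref{sec2}. No $d_j$ equals $d$. Since $X_0$ is canonical, $\alpha>1$ and $e>0$. Let $\Zb\to U$ be as in Proposition~\ref{extend}.

\emph{Step 1: a local model.}
By Arnold's normal form \cite[Vol.~I, \S12]{AGV}, $(X_0,p)\cong(Y_{\lambda^0},0)$ for some $\lambda^0$ with $\lambda^0_j=0$ whenever $d_j<d$. By scaling we take $\lambda^0$ close to $0$. The family $Y_\lambda$ is then a versal deformation of this germ.

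For isolated singularities, versality holds in the \'etale topology \cite{Elk73,Art74}. So there are an \'etale neighborhood $U'$ of $o$ and a morphism $\lambda\colon U'\to\Lambda$ with $\lambda(o)=\lambda^0$, such that $(\Zb\times_UU',p)$ and $(\{P_{\lambda}(x)=0\},0)$ have a common \'etale neighborhood over $U'$.

Let $B'$ be the component of $\{t=0\}\subset U'$ through $o$. By Lemma~\ref{mu} and (S4), the functions $\lambda_j$ with $d_j<d$ vanish on $B'$. We may replace $B'$ by any connected curve \'etale over it, and so assume that the section $x=0$ over $B'$ lifts to the common neighborhood. Over each compact subset of $B'$, a neighborhood of this section in $\Zb$ is then given by
\[
P_{\lambda(t,b)}(x)=0\quad(|x|,|t|\text{ small}),\qquad \Omega=u(x,t,b)\,\omega_{\lambda(t,b)},
\]
with $u$ a unit.

\emph{Step 2: rescaling.}
The fibers over $t\ne0$ are smooth, so some $\lambda_j$ with $d_j<d$ is not identically zero on $U'$. Put
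\[
r=\min_{d_j<d}\frac{\ord_{B'}\lambda_j}{d-d_j}>0 .
\]
Write $t=\tau^m$ with $mr\in\ZZ$, and put $\rho=\tau^{mr}$. Then $\lambda'(\tau,b)=\rho^{-1}\cdot\lambda(t,b)$ is holomorphic at $\tau=0$. Its components with $d_j>d$ vanish there, and there are none with $d_j=d$. Hence
\[
\ell(b):=\lambda'(0,b)
\]
defines a morphism $\ell\colon B'\to\Lambda_-$ that is not identically zero. Shrink $B'$ so that $\ell$ is nowhere zero and the varieties $Y_{\ell(b)}$ form a topologically locally trivial family. Let $\calH_0$ be the local system $\rH^n(Y_{\ell(b)})$ on $B'$.

Fix a connected compact subset of $B'$ carrying its fundamental group, and a ball $\BB$ that is large for all $b$ in this subset. For small $\tau\ne0$, the substitution $x_i=\rho^{a_i}y_i$ embeds $Y_{\lambda'(\tau,b)}\cap\BB$ in $Z_{t,b}$. By \eqref{scale}, on this subset
\begin{equation}\label{rescaled}
\rho^{-e}\Omega=u\bigl((\rho^{a_i}y_i)_i,t,b\bigr)\,\omega_{\lambda'(\tau,b)} .
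\end{equation}
Take $\tau$ real and positive, and identify cohomology groups by parallel transport in $\tau$. The groups $\rH^n(Y_{\lambda'(\tau,b)}\cap\BB)$ then form a local system $\calH$ on $B'$. It contains $\calH_0$, by Lemma~\ref{cont}(1).

For each $\tau$, restriction defines a morphism of local systems on $B'$,
\[
\iota_\tau\colon\VV_2\to\calH,\qquad v\mapsto\rho^{-e}\bigl(\eta_1(t)\otimes v\bigr)\big|_{Y_{\lambda'}\cap\BB}.
\]
By \eqref{product}, \eqref{rescaled} and Lemma~\ref{cont}(2),
\[
\lim_{\tau\to0}\iota_\tau(\eta_2(b))=\frac{u(0,0,b)}{h(0,b)}\,[\omega_{\ell(b)}].
\]
The vectors $\eta_2(b)$ span the fiber of $\VV_2$, so the $\iota_\tau$ converge to a morphism $\iota\colon\VV_2\to\calH_0$. It is nonzero by Proposition~\ref{nonzero}, and hence injective by Lemma~\ref{second}. Enlarging the compact subset, we see that $\eta=h(0,b)u(0,0,b)^{-1}\eta_2(b)$ is a nowhere vanishing holomorphic section of $\calF_2$ on $B'$ with
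\begin{equation}\label{identify}
\iota(\eta(b))=[\omega_{\ell(b)}].
\end{equation}

\emph{Step 3: degrees.}
For $c\in\overline{B'}\setminus B'$ put
\[
r_c=\min_{d_j<d}\frac{\ord_c\ell_j}{d-d_j}.
\]
After shrinking $B'$ and passing to a finite cover, we may assume that all $r_c$ are integers and that $\VV_2$ has unipotent local monodromies. The periods of the algebraic forms $\omega_{\ell(b)}$ have moderate growth, by regularity of the Gauss--Manin connection. By \eqref{identify} and the injectivity of $\iota$, the section $\eta$ is therefore meromorphic in the canonical extension $\overline\calF_2$. We claim that
\begin{equation}\label{order}
\ord_c\eta\le e\,r_c .
\end{equation}

Let $\zeta$ be a coordinate at $c$, and write $\ell=\zeta^{r_c}\cdot\ell'(\zeta)$. Then $\ell'$ is holomorphic and $\ell'(0)\in\Lambda_-\setminus\{0\}$. By \eqref{scale}, the section $\eta'=\zeta^{-er_c}\eta$ corresponds to $[\omega_{\ell'(\zeta)}]$. Proposition~\ref{nonzero} gives $[\omega_{\ell'(0)}]\ne0$. So by Lemma~\ref{cont} there is a flat family of cycles along the ray $\zeta>0$ on which the period of $\omega_{\ell'(\zeta)}$ has a nonzero limit. This period is the value on $\eta'$ of a flat linear functional on $\VV_2$. If $\eta'$ vanished at $c$ in the canonical extension, that value would be $O(|\zeta|\,|\log\zeta|^n)$. This proves \eqref{order}.

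Choose $j$ with $\ell_j\not\equiv0$. As $\ell_j$ is regular on $B'$, the sum of its orders at the boundary points is at most zero. Hence
\[
\deg\overline\calF_2=\sum_c\ord_c\eta\ \le\ e\sum_cr_c\ \le\ \frac{e}{d-d_j}\sum_c\ord_c\ell_j\ \le\ 0 .
\]
This contradicts Lemma~\ref{second}(2).
\end{proof}

\section{Nonrigid examples}\label{sec6}
\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $a_1,\dots,a_m$ be the weights of $G$, and put $k=n+3-m-N\ge1$. Let $\mathbf P$ be the weighted projective bundle over $\PP^{k-1}$ with the following coordinates and bidegrees:
\[
\xi_1,\dots,\xi_k:(0,1),\qquad x_0:(1,-k),\qquad x_1,\dots,x_{N-1}:(1,0),\qquad y_i:(a_i,0).
\]
It has dimension $n+1$ and anticanonical class $(d,0)$. The locus $Q=\{y=0\}$ is a smooth projective bundle of dimension $n+1-m$.

On $Q$ the system $|\calO(1,0)|$ is free and embeds $\{x_0\ne0\}$, whose image is disjoint from that of $\{x_0=0\}$. Fix $q\in Q$ with $x_0\ne0$. By Bertini's theorem, a general section $\phi_0$ of $\calO_Q(d,0)$ that is singular at $q$ has a node at $q$ and no other singularity. Take a general section $\phi_1$, and a polynomial $G'(y)$ of degree $d$ that is nonzero in the Jacobian algebra of $G$. Consider
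\[
Z_{t,b}=\{G(y)+bG'(y)+\phi_0(x,\xi)+t\phi_1(x,\xi)=0\}\subset\mathbf P ,
\]
polarized by an ample bundle on $\mathbf P$. Let $S$ be the set of $t$ for which $\{\phi_0+t\phi_1=0\}\subset Q$ is smooth. Let $B$ be the set of $b$ for which $G_b=G+bG'$ has an isolated singularity, and put $b_0=0$.

The weights are pairwise coprime, so the orbifold points of $\mathbf P$ have $x=0$ and a single nonzero $y_i$, with $a_i>1$. Since $G_b$ has an isolated singularity, it contains a monomial $y_i^ly_j$ for some $j$. As $a_i$ divides $d$, it divides $a_j$, and so $j=i$. Hence $Z_{t,b}$ misses the orbifold points.

At a singular point of $Z_{t,b}$ we have $dG_b=0$, so $y=0$ and the point is singular on $\{\phi_0+t\phi_1=0\}\subset Q$. We thus get a smooth family of Calabi--Yau $n$-folds over $S\times B$. The fiber $Z_{0,b}$ is singular only at $q$. By the Morse lemma with parameters, after reparametrizing $t$ the family near $q$ is
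\[
\Phi_b:=G_b(y)+u_1^2+\dots+u_{n+1-m}^2=t .
\]
The total space is smooth. The minimal exponent exceeds $1$ because $n+1-m\ge2$, so $Z_{0,b}$ is a canonical limit.

Let $\Omega$ be a relative volume form. On the Milnor fiber its leading term is a nonzero multiple of $t^{\alpha-1}[dy\,du/d\Phi_b]$, where the class is taken on $\{\Phi_b=1\}$. At $b=0$, the $b$-derivative of this class is $-\alpha[G'\,dy\,du/d\Phi_0]$, which is independent of it by \cite{Ste77}. So the line spanned by $[\Omega]$ is not flat along $B$, and the family over $S\times\{0\}$ is nonrigid.

This line is not flat along $S$ either. Some period of $\Omega$ on a vanishing cycle is nonzero and tends to $0$ with $t$, whereas the Hodge norm of $\Omega$ stays bounded below. Hence the family over $S\times\{0\}$ is non-isotrivial.
\end{proof}

For $\widetilde E_7$ take a square-free binary quartic, so that $d=4$ and $N=2$. For $\widetilde E_8$ take $G=y^3+cyz^4+z^6$, so that $d=6$ and $N=3$. Both occur in every dimension $n\ge3$. For $G=y^a+z^c$ take $d=\operatorname{lcm}(a,c)$. The weights $d/a$ and $d/c$ are coprime, and the existence of a marginal deformation forces $N\ge d/2\ge2$. This proves the assertions made after Theorem~\ref{sharp}.

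\begin{thebibliography}{BCHM10}
\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps}, Vols.~I and II, Birkh\"auser, 1985 and 1988.
\bibitem[Art74]{Art74} M.~Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. \textbf{27} (1974), 165--189.
\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.
\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Birkh\"auser, 1987, 1--19.
\bibitem[DS]{DS} A.~Dimca and M.~Saito, \emph{Koszul complexes and spectra of projective hypersurfaces with isolated singularities}, arXiv:1212.1081.
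\bibitem[Elk73]{Elk73} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.
\bibitem[Gre75]{Gre75} G.-M. Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.
\bibitem[KL21]{KL21} M.~Kerr and R.~Laza, \emph{Hodge theory of degenerations, (I): consequences of the decomposition theorem}, Selecta Math. \textbf{27} (2021), Paper No.~71.
\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[L\^e73]{Le73} L\^e D\~ung Tr\'ang, \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. \textbf{35} (1973), 403--409.
\bibitem[Loo75]{Loo75} E.~Looijenga, \emph{A period mapping for certain semi-universal deformations}, Compositio Math. \textbf{30} (1975), 299--316.
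\bibitem[LTYZ05]{LTYZ} K.~Liu, A.~Todorov, S.-T. Yau and K.~Zuo, \emph{Shafarevich's conjecture for CY manifolds. I}, Q. J. Pure Appl. Math. \textbf{1} (2005), 28--67.
\bibitem[Sai93]{Sai93} M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993), 51--74.
\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.
\bibitem[SS85]{SS85} J.~Scherk and J.~Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.
\bibitem[Ste77]{Ste77} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977), 211--223.
\bibitem[Ste85]{Ste85} J.~Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.
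\bibitem[SYZ26]{SYZ} R.~Sun, C.~Yu and K.~Zuo, \emph{Rigidity criterion for certain Calabi--Yau families}, arXiv:2601.17894.
\bibitem[Tos15]{Tos15} V.~Tosatti, \emph{Families of Calabi--Yau manifolds and canonical singularities}, Int. Math. Res. Not. (2015), 10586--10594.
\bibitem[Var82a]{Var82a} A.~N. Varchenko, \emph{A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure}, Moscow Univ. Math. Bull. \textbf{37} (1982), 30--33.
\bibitem[Var82b]{Var82b} A.~N. Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$}, Funct. Anal. Appl. \textbf{16} (1982), 1--9.
\bibitem[VZ05]{VZ05} E.~Viehweg and K.~Zuo, \emph{Complex multiplication, Griffiths--Yukawa couplings, and rigidity for families of hypersurfaces}, J. Algebraic Geom. \textbf{14} (2005), 481--528.
\bibitem[Wan97]{Wan97} C.-L. Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. \textbf{4} (1997), 157--171.
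\bibitem[Zha04]{Zha04} Y.~Zhang, \emph{Rigidity for families of polarized Calabi--Yau varieties}, J. Differential Geom. \textbf{68} (2004), 185--222.
\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.
\end{thebibliography}
\end{document}
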